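\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\title{{\bf A short proof of the classification of 3-nets realizing a group}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\def\cF{\mathcal F}
\def\K{\mathbb K}
\def\Alt{\mathrm{Alt}}
\def\Sym{\mathrm{Sym}}
\def\diag{\mathrm{diag}}

\begin{document}
\maketitle

\begin{abstract}
Korchm\'aros, Nagy and Pace classified the $3$-nets realizing a finite group in a projective plane over an algebraically closed field whose characteristic is zero or exceeds the order of the group. We give a short proof of their theorem that needs neither computer calculations nor results on finite simple groups. The proof works whenever the characteristic is not $2$ or $3$ and does not divide the order of the group. It also eliminates the three possible exceptions $\Alt_4$, $\Sym_4$ and $\Alt_5$.
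\end{abstract}

\section{Introduction}

A \emph{$3$-net} of order $n$ in a projective plane is formed by three disjoint classes of $n$ lines, arranged so that exactly one line of each class passes through the intersection of any two lines from different classes. Its incidences are recorded by a latin square, and one may ask which group tables occur in this way. Motivated by the cohomology of complex line arrangements, Yuzvinsky \cite{y} used plane cubics to obtain the cyclic groups and the products of two cyclic groups. Pereira and Yuzvinsky \cite{py} obtained the dihedral groups, and Urz\'ua \cite{u} the quaternion group of order $8$. Korchm\'aros, Nagy and Pace \cite{knp} showed that at most three groups are missing from this list.

As in \cite{knp}, we pass to the dual plane. Let $\K$ be an algebraically closed field of characteristic $p\ge0$. Three disjoint sets $\Lambda_1,\Lambda_2,\Lambda_3$ of $n$ points in $PG(2,\K)$ are the \emph{components} of a \emph{dual $3$-net} of order $n$ if any line joining points of two different sets contains exactly one point of each set. The net \emph{realizes} a group $G$ if there are bijections
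$$\alpha:G\to\Lambda_1,\qquad \beta:G\to\Lambda_2,\qquad \gamma:G\to\Lambda_3$$
for which $\alpha(x),\beta(y),\gamma(z)$ are collinear exactly when $xyz=1$. Inverting the labels of $\Lambda_3$ gives the equivalent convention $xy=z$. The net is \emph{algebraic} if it lies on a cubic. It is of \emph{tetrahedron type} if its three components lie on the three pairs of opposite sides of a non-degenerate quadrangle.

\begin{theorem}\label{main}
Let $(\Lambda_1,\Lambda_2,\Lambda_3)$ be a dual $3$-net of order $n\ge4$ in $PG(2,\K)$ realizing a group $G$, where $p=0$ or $p\nmid 6n$. Then one of the following occurs.
\begin{itemize}
\item[\rm(I)] The net is algebraic, and $G$ is cyclic or a direct product of two cyclic groups.
\item[\rm(II)] The net is of tetrahedron type, and $G$ is dihedral.
\item[\rm(III)] $G$ is the quaternion group of order $8$.
\end{itemize}
\end{theorem}

This contains \cite[Theorem 1.1]{knp}, which assumes $p=0$ or $p>n$ and allows the further cases $G\cong\Alt_4,\Sym_4,\Alt_5$. For $p=0$, Nagy and Pace \cite{np} excluded those cases by a Gr\"obner basis computation.

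The only earlier proof known to us is the one in \cite{knp}, completed by the computer-aided work on small groups in \cite{np}. It relies on Dickson's list of the finite subgroups of $PGL(2,\K)$, the Gorenstein--Walter theorem, Schur's results on central extensions, and the description of nets with a collinear component in \cite{bkm}. The proof below uses only the theorems of Menelaus, Pappus, Desargues and B\'ezout, the classical facts on cubics in Section \ref{cubics}, and elementary group theory.

Three observations account for the difference. First, triangular subnets control the whole net even when their subgroup is not normal (Proposition \ref{tri}). As a result, any two involutions of $G$ commute unless (II) holds, and simple groups never enter. Second, the subnets of order four belonging to a four-group carry a sign, which rules out $C_2^3$ and $\Alt_4$ (Section \ref{signs}). Third, the group $C_3\times C_3$ can be treated by a dimension count among $3\times3$ matrices (Proposition \ref{nine}).

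Several ideas come from earlier work, and we prove what we need of each. The use of Lam\'e configurations, the cyclic case, and the exclusion of $C_2^3$ are due to Yuzvinsky \cite{y}. From \cite{knp} we take the use of the vertices of triangular subnets, the Desargues argument in Proposition \ref{dih}, and the comparison of cubics through chords, tangents and homologies in Section \ref{large}. In \cite{np}, the group $C_2\times C_4$ is treated by a list of Lam\'e configurations, and $C_3\times C_3$ by comparing the same projectivities of order three that we use.

From now on, \emph{net} means dual $3$-net, and the hypotheses of Theorem \ref{main} are in force. We write $[u]$ for the point represented by a vector $u$, and $\omega$ for a fixed primitive cube root of unity.

\section{Classical facts on plane cubics}\label{cubics}

\begin{proposition}[Chasles; see \cite{egh}]\label{chasles}
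If two cubics meet in exactly nine distinct points, then every cubic through eight of these points belongs to their pencil, and so contains the ninth.
\end{proposition}

\begin{proposition}\label{law}
Let $\cF$ be a cubic without multiple factors. There are an abelian group $J$ and a map $\iota$ from the non-singular points of $\cF$ to $J$ with the following properties.
\begin{itemize}
\item[\rm(i)] The restriction of $\iota$ to each irreducible factor of $\cF$ is bijective.
\item[\rm(ii)] If a line avoids the singular points and cuts $\cF$ in $P,Q,R$, counted with multiplicity, then $\iota P+\iota Q+\iota R=0$.
\item[\rm(iii)] $J$ is an elliptic curve, $\K^*$ or $(\K,+)$. For three concurrent lines, $J=(\K,+)$. For a triangle, $J=\K^*$, and $\iota$ is a projective coordinate on each side, with the vertices at $0$ and $\infty$.
\end{itemize}
\end{proposition}

For irreducible $\cF$ this is the usual group law with a flex as origin \cite[III.2]{s}. For reducible $\cF$ it is checked in normal form, as in \cite[Proposition 5.6]{y}. On a triangle, take $\iota=t$ at $(0,1,-t)$, $(-t,0,1)$, $(1,-t,0)$. On concurrent lines, use $(1,0,t)$, $(0,1,t)$, $(1,1,-t)$. On a line and a conic, use $(1,-t,0)$ together with $(t,t^{-1},1)$ or $(t,t^2,1)$.

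\begin{proposition}\label{flex}
An irreducible cubic has at most nine flexes, namely the points $P$ with $3\iota P=0$. For a flex $P$, the map taking $X$ to the third point of the cubic on $PX$ is induced by an involutory homology with center $P$. Translation by an element of order $3$ of $J$ is induced by a projectivity, with matrix $\diag(1,\omega,\omega^2)$ in suitable coordinates.
\end{proposition}

Here the homology is $y\mapsto-y$ in a Weierstrass form with origin $P$. The translation is a product of two such homologies. It is therefore conjugate to its inverse, which determines its eigenvalues.

\section{Subnets and algebraic nets}

A line meeting all three components is a \emph{line of the net}. Any other line meets at most one component. In particular, a line through two points of one component misses the other two.

Let $H$ be any subgroup of $G$. For $x,y,z\in G$, the maps
\begin{equation}\label{block}
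h\mapsto\alpha(xhy^{-1}),\qquad h\mapsto\beta(yhz^{-1}),\qquad h\mapsto\gamma(zhx^{-1})\qquad(h\in H)
\end{equation}
define a net realizing $H$. We call it the \emph{$H$-block} $N(x,y,z)$. Two blocks are \emph{adjacent} if their triples $(x,y,z)$ differ in one place. Adjacent blocks share a component together with its labeling, and any two blocks are joined by a chain of adjacent ones.

We may relabel the net by permuting $\alpha,\beta,\gamma$ cyclically, or by using (\ref{block}) with $h$ ranging over $G$. These relabelings permute the $H$-blocks, and they can move any component of any block to the position $\alpha(H)$.

\begin{lemma}\label{alg}
Let a net realizing a subgroup $H$ of order $m\ge3$ lie on a cubic $\cF$. If $m=3$, assume that $\cF$ contains no line of the net.
\begin{itemize}
\item[\rm(i)] The points of the net are non-singular on $\cF$. Either $\cF$ is irreducible, or it consists of a line carrying one component and an irreducible conic carrying the other two, or it is a triangle with one component on each side.
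\item[\rm(ii)] There are $a,b,c\in J$ and an injective homomorphism $\varphi:H\to J$ such that $\iota\alpha=a+\varphi$, $\iota\beta=b+\varphi$ and $\iota\gamma=c+\varphi$.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose that $\cF$ contains a line $\ell$. Every line of the net not contained in $\cF$ has one of its three net points on $\ell$, and each net point is on $m$ lines of the net. If $m\ge4$, then $\ell$ has at least $(m^2-3)/m>3$ net points, so it is not a line of the net. Thus in all cases $\cF$ contains none of the $m^2$ lines of the net, and $\ell$ carries one whole component and no other net point. Each line of the net cuts $\cF$ in three distinct points, which are therefore non-singular. This proves (i), except that three concurrent lines remain to be excluded.

Let $a,b,c$ be the values of $\iota\alpha,\iota\beta,\iota\gamma$ at $1$, and put $\varphi(x)=c-\iota\gamma(x^{-1})$. Proposition \ref{law} gives
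$$(\iota\alpha(x)-a)+(\iota\beta(y)-b)=\varphi(xy).$$
Setting $y=1$ and $x=1$ shows that the two summands are $\varphi(x)$ and $\varphi(y)$. So $\varphi$ is a homomorphism, and it is injective because $\alpha(H)$ lies on one irreducible factor. Since $p\nmid m$, we have $J\ne(\K,+)$, which excludes concurrent lines.
\end{proof}

A finite subgroup of $J$ is a product of at most two cyclic groups. Hence (I) holds as soon as the net is algebraic. For $m\ge4$, the cubic in Lemma \ref{alg} is unique by B\'ezout's theorem.

\section{Dual 3-nets containing triangular subnets}

A net of order at least $3$ is \emph{triangular} if each component is collinear. By Lemma \ref{alg}, the three lines then form a triangle, no vertex belongs to the net, and the group is cyclic. We call the pair of vertices on the line of a component its \emph{edge}.

The edge depends only on the labeled component. Indeed, for $h\neq1$ the map $\alpha(k)\mapsto\alpha(kh)$ extends to a unique projectivity of the line. This projectivity multiplies $\iota$ by $\varphi(h)$, so its fixed points are the two vertices.

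We use Menelaus' theorem in the following form.
\begin{itemize}
\item[(M)] If $u,v,w$ are linearly independent, then the line through two of the points $[u-v]$, $[v-w]$, $[w-u]$ meets the remaining side of the triangle $[u][v][w]$ in the third point.
\end{itemize}

\begin{proposition}\label{tri}
Let $H$ be a subgroup of order at least $3$, not necessarily normal. If all $H$-blocks are triangular, then $G$ is cyclic or {\rm(II)} holds.
\end{proposition}

\begin{proof}
\emph{Case 1: for each $y$, the edges of all the components $\alpha(xHy^{-1})$ and $\beta(yHz^{-1})$ have a common vertex, and the same is true after permuting $\alpha,\beta,\gamma$ cyclically.}

Then the triangle of $N(x,y,z)$ has the form $[u_x][v_y][w_z]$, each vertex depending on one index only. Fix $v_1$, and scale $u_x$, $w_z$ and then $v_y$ so that
$$\alpha(x)=[u_x-v_1],\qquad \beta(z^{-1})=[v_1-w_z],\qquad \beta(y)=[v_y-w_1].$$
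Applying (M) in $N(x,1,z)$, $N(x,y,1)$ and $N(x,y,z)$, in this order, gives
$$\gamma(zx^{-1})=[w_z-u_x],\qquad \alpha(xy^{-1})=[u_x-v_y],\qquad \beta(yz^{-1})=[v_y-w_z].$$
Replacing $(x,y,z)$ by $(xg,yg,zg)$ leaves these three points unchanged. The three difference vectors span a plane and have sum zero, so they are all multiplied by the same scalar. Each of $x,y,z$ is absent from one of the differences, so this scalar depends only on $g$. We obtain a homomorphism $\lambda:G\to\K^*$.

If $\lambda(g)=1$, then $u_{xg}-u_x=v_g-v_1$ for all $x$. Summing over $x$ gives $n(v_g-v_1)=0$. Hence $\beta(g)=\beta(1)$ and $g=1$. Thus $G$ is cyclic.

\smallskip
\emph{Case 2: after relabeling, the edges $e_x$ of $\alpha(xH)$ and $f_y$ of $\beta(Hy)$, for $x,y\in G$, have no vertex common to all of them.}

Any $e_x$ and $f_y$ are two edges of the triangle of a block, whose third side passes through $\gamma((xy)^{-1})$. No edge belongs to two different $\Lambda_i$. The vertex $e_x\cap f_y$ is not constant, so it changes when some single index changes. The argument in the next paragraph is symmetric in the two families. We may therefore assume that $PQ$ occurs among the $e_x$, and that $QR$ and $PS$ occur among the $f_y$.

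The third edges $PR$ and $QS$ belong to $\Lambda_3$; in particular $R\ne S$. Each $e_x$ shares a vertex with both $QR$ and $PS$, so it is $PQ$ or $RS$. If $RS$ did not occur, then $\Lambda_3$ would lie on each of the two distinct lines $PR$ and $QS$. So $RS$ occurs, and in turn each $f_y$ is $QR$ or $PS$. Any three of $P,Q,R,S$ now form the triangle of a block. Hence the net is of tetrahedron type.

Rename the vertices so that $e_1=PQ$ and $f_1=QR$. Put $\varepsilon(x)=1$ if $e_x=PQ$ and $\delta(y)=1$ if $f_y=QR$, and let these signs be $-1$ otherwise. The point $\gamma((xy)^{-1})$ is on the line $PR$ if $\varepsilon(x)\delta(y)=1$, and on the line $QS$ if not. Therefore
$$\varepsilon(xg)\delta(y)=\varepsilon(x)\delta(gy),$$
unless $\gamma((xgy)^{-1})$ is the intersection of these two lines. This excludes at most one value of $xgy$. Given $x$ and $g$, choose $y$ so that the equation holds both for $x$ and for $1$. We get $\varepsilon(xg)=\varepsilon(x)\varepsilon(g)$. Taking $y=1$ and a suitable $x$ then gives $\delta=\varepsilon$.

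The kernel $M$ of $\varepsilon$ has index $2$. It is realized on the triangle $PQR$, so it is cyclic. For $g\notin M$, represent $P,Q,R,S$ by vectors such that
$$\alpha(1)=[\mathbf p-\mathbf q],\qquad\beta(1)=[\mathbf q-\mathbf r],\qquad\beta(g)=[\mathbf p-\mathbf s].$$
Four applications of (M) give in turn
$$\gamma(g^{-1})=[\mathbf q-\mathbf s],\quad \alpha(g)=[\mathbf r-\mathbf s],\quad \gamma(g^{-2})=[\mathbf p-\mathbf r],\quad \alpha(g^2)=[\mathbf p-\mathbf q].$$
So $g^2=1$ for every $g\notin M$, and $G$ is dihedral.
\end{proof}

\begin{proposition}\label{dih}
If $G$ contains two involutions that do not commute, then {\rm(II)} holds.
\end{proposition}

\begin{proof}
Let $s$ be one of the involutions and $h$ their product. Then $H=\langle h\rangle$ has order at least $3$ and is inverted by $s$. For $k\in H$, the triangles
$$\beta(s),\ \beta(sh),\ \gamma(ks)\qquad\text{and}\qquad \gamma(1),\ \gamma(h^{-1}),\ \beta(k^{-1})$$
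are in perspective from $\alpha(s)$. Their corresponding sides meet in $\alpha(k)$, in $\alpha(hk)$, and in the point $O=\beta(s)\beta(sh)\cap\gamma(1)\gamma(h^{-1})$. These three points are collinear by Desargues' theorem. Since $O$ is independent of $k$ and is not in $\Lambda_1$, the set $\alpha(H)$ is collinear. By relabeling, every component of every $H$-block is collinear, and Proposition \ref{tri} applies.
\end{proof}

\section{Two groups that no dual 3-net realizes}\label{signs}

Choose vectors with $\alpha(x)=[a_x]$ and $\beta(y)=[b_y]$. Define $r(x,y)\in\K^*$ by
$$\gamma((xy)^{-1})=[a_x-r(x,y)b_y].$$
For $h\ne1$ and all $x,y\in G$, we have the Menelaus relation
\begin{equation}\label{men}
\prod_{k\in\langle h\rangle}r(xk,k^{-1}y)=\prod_{k\in\langle h\rangle}r(xk,k^{-1}hy).
\end{equation}
To see this, let $L$ be a linear form defining the line through $\gamma((xy)^{-1})$ and $\gamma((xhy)^{-1})$. It vanishes at no point of $\Lambda_2$, and both sides of (\ref{men}) equal $\prod_kL(a_{xk})/\prod_kL(b_{ky})$.

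The following quotient does not depend on the choice of vectors:
$$\kappa(x,x';y,y')=\frac{r(x,y)\,r(x',y')}{r(x,y')\,r(x',y)}.$$

\begin{lemma}\label{sign}
Let $d,e$ be commuting involutions, and let $x,y\in G$. Then $\kappa(x,xd;y,ey)$ equals $1$ if $d=e$, and $-1$ if $d\ne e$.
\end{lemma}

\begin{proof}
The case $d=e$ is (\ref{men}) with $h=d$. Otherwise, let $V=\{1,d,e,f\}$ with $f=de$. Passing to the $V$-block $N(x,1,y^{-1})$, we may assume that $x=y=1$. Scale the vectors so that $r(v,1)=r(1,v)=1$ for $v\in V$.

By the first case, $\kappa(1,d;1,d)$, $\kappa(1,d;e,f)$ and $\kappa(e,f;1,d)$ equal $1$. This means that
$$r(d,d)=1,\qquad r(d,e)=r(d,f),\qquad r(e,d)=r(f,d),$$
and the same holds after permuting $d,e,f$. So $r$ takes a single value $\rho$ on the six ordered pairs of distinct involutions of $V$. We have $\kappa(1,d;1,e)=\rho$, and $\kappa(d,e;d,e)=1$ gives $\rho^2=1$.

Suppose that $\rho=1$. For $v\in V$, the vector
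$$(a_v-b_1)+(a_{vd}-b_d)=(a_v-b_d)+(a_{vd}-b_1)$$
would represent both $\gamma(v)$ and $\gamma(vd)$ if it were non-zero. So it vanishes, and $a_1+a_d=a_e+a_f$. Likewise $a_1+a_e=a_d+a_f$. Adding gives $2a_1=2a_f$, a contradiction.
\end{proof}

\begin{proposition}\label{excl}
No subgroup of $G$ is isomorphic to $C_2^3$ or to $\Alt_4$.
\end{proposition}

\begin{proof}
If $d,e,f$ generate $C_2^3$, then the identity
$$\kappa(1,d;1,e)\,\kappa(1,d;e,fe)=\kappa(1,d;1,fe)$$
reads $1=-1$.

Let $d$ and $h$ have orders $2$ and $3$ in $\Alt_4$. Multiply the relations (\ref{men}) for $(x,y)=(1,1)$ and $(d,d)$, and divide by those for $(1,d)$ and $(d,1)$. This gives
$$\prod_{k\in\langle h\rangle}\kappa(k,dk;k^{-1},k^{-1}d)=\prod_{k\in\langle h\rangle}\kappa(k,dk;k^{-1}h,k^{-1}hd).$$
Apply Lemma \ref{sign} to each factor. On the left, both involutions are $k^{-1}dk$. On the right, they are $k^{-1}dk$ and $k^{-1}hdh^{-1}k$, which commute and are distinct. Hence $1=(-1)^3$, a contradiction.
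\end{proof}

\section{Dual 3-nets realizing certain abelian groups}

In this section $G$ is abelian and written additively. Let $T=\{t_1,t_2,t_3\}$ be a set of three elements of $G$, and let $x+y+z+t_1+t_2+t_3=0$. The nine points
$$\alpha(x+T)\cup\beta(y+T)\cup\gamma(z+T)$$
form a \emph{Lam\'e configuration}. Each permutation $(i,j,k)$ of $(1,2,3)$ gives a line through $\alpha(x+t_i)$, $\beta(y+t_j)$ and $\gamma(z+t_k)$. The even and the odd permutations give two cubics which meet exactly in the nine points, so Proposition \ref{chasles} applies. Since any nine points lie on a cubic, two Lam\'e configurations with seven common points lie on a common cubic.

Let $g\in G$. Let $S$ be either the set $\{-g,0,g\}$, with $g$ of order at least $4$, or a non-zero subgroup not containing $g$. Assume that $G=S+\langle g\rangle$. For integers with $i+j+k=0$, put
$$S_{i,j,k}=\alpha(ig+S)\cup\beta(jg+S)\cup\gamma(kg+S).$$
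The triples $(i,j,k)$ are the vertices of a tiling of the plane by triangles. Two of them are neighbors when their difference is a permutation of $(1,0,-1)$.

\begin{lemma}\label{spread}
A cubic containing $S_{i,j,k}$ for two neighboring triples contains the whole net.
\end{lemma}

\begin{proof}
It is enough to pass from two vertices of a tile to the third. We may translate the labels, permute the components and replace $g$ by $-g$. So we may assume that the cubic contains $S_{1,0,-1}$ and $S_{0,1,-1}$, and must show that it contains $S_{0,0,0}$. Only $\gamma(S)$ is in question.

If $S=\{-g,0,g\}$, then $S_{0,0,0}$ is a Lam\'e configuration, and its eight points other than $\gamma(g)$ are on the cubic. If $S$ is a subgroup, let $s\in S$ and $0\ne h\in S$. Take $T=\{0,h,g\}$ and $(x,y,z)=(0,-s-h,s-g)$. This configuration consists of $\gamma(s)$ and eight points already on the cubic. In both cases Proposition \ref{chasles} supplies the missing point.
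\end{proof}

\begin{proposition}\label{cyc}
If $G$ is cyclic or isomorphic to $C_2\times C_k$, then the net is algebraic.
\end{proposition}

\begin{proof}
If $G=\langle g\rangle$, take $S=\{-g,0,g\}$. Then $S_{0,0,0}$ and $S_{1,0,-1}$ are Lam\'e configurations with seven common points.

If $G=\langle h\rangle\times\langle g\rangle$ with $h$ of order $2$, take $S=\{0,h\}$ and $T=\{0,h,g\}$. The configurations with $(x,y,z)=(0,0,h-g)$ and $(h,0,-g)$ have seven common points, and their union contains $S_{0,0,0}$ and $S_{1,0,-1}$.

In both cases Lemma \ref{spread} applies.
\end{proof}

\begin{proposition}\label{nine}
If $G\cong C_3\times C_3$, then the net is algebraic.
\end{proposition}

\begin{proof}
Fix $H=\langle h\rangle$ of order $3$. Its cosets divide each component into three \emph{triples}, each cyclically ordered by adding $h$. As point sets there are nine $H$-blocks, and any two triples from different components lie in one of them.

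\smallskip
\emph{The projectivity of a block.} Each block is a Lam\'e configuration with $T=H$, so the cubics through it form a pencil. A reducible member contains a line through three of the nine points, and a line lies in at most one member. Hence some member is irreducible. By Lemma \ref{alg} and Proposition \ref{flex}, there is a projectivity $\tau$ that adds $h$ to all labels in the block, and $\tau=\diag(1,\omega,\omega^2)$ in suitable coordinates $X_0,X_1,X_2$. Each of the two cubics defining the configuration is the product of a $\tau$-orbit of linear forms. So the pencil lies in the space of invariant cubic forms
$$I=\langle X_0^3,\ X_1^3,\ X_2^3,\ X_0X_1X_2\rangle,$$
which depends only on the three fixed points of $\tau$.

It suffices to find two distinct blocks with a common triple whose projectivities have the same fixed points. Their pencils then lie in the $3$-dimensional space of forms in $I$ vanishing at a point of that triple. So the pencils share a cubic, and Lemma \ref{spread} applies with $S=H$.

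\smallskip
\emph{The matrix of a triple.} To a triple $A=([a_0],[a_1],[a_2])$ attach the endomorphism
$$\hat A(v)=\sum_{l\bmod 3}\omega^l\det(v,a_{l+1},a_{l+2})\,a_l$$
of $\K^3$. Up to a non-zero scalar, it depends only on the cyclically ordered triple. If $A$ is not collinear, then $\hat A$ has three distinct non-zero eigenvalues, with eigenvectors $a_l$. If $A$ is collinear, then $\hat A$ vanishes on its line.

In the coordinates of a block containing $A$, take $a_0=(x_0,x_1,x_2)$ and $a_l=\tau^la_0$. Let $e_{ij}$ be the matrix units. Up to a non-zero constant,
$$\hat A=x_0^2x_2\,e_{01}+x_1^2x_0\,e_{12}+x_2^2x_1\,e_{20}.$$
Indeed, the right side sends $a_l$ to $x_0x_1x_2\,\omega^la_l$. This proves the formula for $x_0x_1x_2\ne0$, and hence identically.

The three matrices of a block form a basis of $E=\langle e_{01},e_{12},e_{20}\rangle$. Otherwise a non-zero form in $\langle X_0^2X_2,X_1^2X_0,X_2^2X_1\rangle$ would vanish at one point of each of its triples. Such a form is an eigenvector for $\tau$, so it would vanish on the whole block, although it is not in $I$.

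\smallskip
\emph{The dimension count.} The bilinear form $\mathrm{tr}(MM')$ is non-degenerate on the $8$-dimensional space of matrices of trace zero, and it vanishes on $E$. Thus the matrices of all nine triples are isotropic, and matrices from different components are orthogonal. Up to permuting the components, there are two cases.

Suppose first that $\Lambda_2$ and $\Lambda_3$ each contain two triples with orthogonal matrices, say $\hat B\perp\hat B'$ and $\hat C\perp\hat C'$. Since $|G:H|=3$, after interchanging $C$ and $C'$ if necessary there are blocks $(A,B,C)$ and $(A,B',C')$. Their spaces $E$ and $E'$ are orthogonal. Work in the coordinates of the first block, and let $M\in E'$ have rank one. Orthogonality gives $M_{10}=M_{21}=M_{02}=0$. The principal $2\times2$ minors then give $M_{ii}M_{jj}=0$ for $i\ne j$. As $M$ has trace zero, its diagonal vanishes, and $M\in E$. Matrices of rank one span $E'$, so $E'=E$. The fixed points of $\tau$ are the images of the matrices of rank one in $E$. Hence they are the same for both blocks.

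Suppose next that neither $\Lambda_1$ nor $\Lambda_3$ contains two triples with orthogonal matrices. For each of these components, the Gram matrix $(g_{ij})$ has zero diagonal and determinant $2g_{01}g_{12}g_{20}\ne0$. So the six matrices span a non-degenerate subspace of dimension $6$. Its orthogonal complement is a non-degenerate plane, which has only two isotropic directions. Hence $\hat B$ and $\hat B'$ are proportional for two triples of $\Lambda_2$. Since $B$ and $B'$ are disjoint, both must be collinear, and they lie on the same line $\ell$.

By Proposition \ref{tri}, some block is not triangular. By Pappus' theorem, it has at least two non-collinear triples. So $\Lambda_1$ or $\Lambda_3$ contains a non-collinear triple $A$. The projectivities of the blocks through $A,B$ and through $A,B'$ agree on the three sides of $A$, and both fix $\ell$. As $\ell$ misses $A$, these four lines are in general position, and the two projectivities are equal.
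\end{proof}

\section{Dual 3-nets containing algebraic subnets of order at least five}\label{large}

\begin{lemma}\label{rigid}
Let two nets realizing an abelian subgroup $H$ of order $m\ge5$ have the same map $\beta$ and lie on distinct cubics $\cF$ and $\cF'$. Assume that $\Gamma=\beta(H)$ is not collinear. Then both cubics are irreducible, they have the same flexes in $\Gamma$, and there are at least $2m-9$ of these.
\end{lemma}

\begin{proof}
Write $H$ additively and use the notation of Lemma \ref{alg} for $\cF$. The set $\Gamma$ lies on an irreducible conic or cubic, so no four of its points are collinear. For $h\ne k$, the chord $\beta(h)\beta(k)$ meets $\cF$ again in the non-singular point $R_{h+k}$ with
$$\iota R_{h+k}=-2b-\varphi(h+k).$$
If $\cF$ is reducible, this point is on its linear factor.

For each $s\in H$, at least four elements $h$ satisfy $2h\ne s$. This is clear for $m=5,6,7$, and for $m\ge8$ it holds because $J$ has at most three involutions. So $R_s$ is the intersection of two distinct chords, determined by the labeling alone. The $m$ distinct points $R_s$ are therefore the same for $\cF$ and $\cF'$.

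If $\cF$ were reducible, then $\cF'$ would contain its line, which carries the points $R_s$. It would then also contain its conic, which carries $\Gamma$. So $\cF$ is irreducible, and so is $\cF'$ by symmetry.

Both $\Gamma$ and $\{R_s:s\in H\}$ correspond to cosets of $\varphi(H)$, and both lie in $\cF\cap\cF'$. Since $2m>9$, they coincide. On either cubic, the tangent at $\beta(h)$ has third point $R_{2h}$. If $R_{2h}=\beta(h)$, this point is a flex of both cubics. If not, it is a flex of neither, and the two cubics have the same tangent there. With $f$ flexes in $\Gamma$, B\'ezout's theorem gives $2m-f\le9$.
\end{proof}

\begin{proposition}\label{six}
Assume that neither {\rm(I)} nor {\rm(II)} holds. Let $H$ be an abelian subgroup of order $m\ge5$ all of whose blocks are algebraic. Then $m\le6$, the cubic of every block is irreducible, and each component of the block contains a flex of this cubic. Adjacent blocks have the same flexes in their common component.
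\end{proposition}

\begin{proof}
Call the second component of $N(x,y,z)$ \emph{rigid} if the cubic of the block does not change as $x$ varies. That cubic then contains $\Lambda_1\cup\Lambda_3$. Define rigidity of the other two components in the same way.

If a block lay on a line and an irreducible conic, its two components on the conic would be rigid by Lemma \ref{rigid}, and the net would be algebraic. If a block were triangular, every adjacent block would have five collinear points. Its cubic would be reducible, so it would be triangular too. Then all blocks would be triangular, contrary to Propositions \ref{tri} and \ref{cyc}. So all the cubics are irreducible.

If a component were rigid, its cubic would contain at least $2m>9$ points of every block, and hence the whole net. So no component is rigid. By Lemma \ref{rigid}, each of the three components of a block contains at least $2m-9$ flexes. Thus $3(2m-9)\le9$, that is, $m\le6$. The last assertion also follows from Lemma \ref{rigid}.
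\end{proof}

\begin{proposition}\label{small}
Assume that neither {\rm(I)} nor {\rm(II)} holds.
\begin{itemize}
\item[\rm(i)] If $g\in G$ has order $6$, then $g^2$ is central in $G$.
\item[\rm(ii)] Every abelian subgroup of $G$ has order at most $6$.
\end{itemize}
\end{proposition}

\begin{proof}
By Proposition \ref{cyc}, Proposition \ref{six} applies to every cyclic subgroup $H$ of order $5$ or $6$. A component of an $H$-block then has at least five points, no four collinear. It contains four points in general position, so a projectivity is determined by its action on that component.

(i) Let $H=\langle g\rangle$. By Proposition \ref{flex}, each $H$-block has a projectivity that multiplies all its labels by $g^2$. Adjacent blocks have the same projectivity, so one projectivity serves for all blocks. In $N(x,x,1)$ it sends $\alpha(1)$ to $\alpha(xg^2x^{-1})$. Hence $xg^2x^{-1}$ does not depend on $x$.

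(ii) An abelian group of order at least $7$ contains a cyclic group of order at least $7$, or one of
$$C_2\times C_4,\qquad C_2\times C_6,\qquad C_3\times C_3,\qquad C_2^3,\qquad C_5\times C_5.$$
The cyclic groups and the first three groups displayed have algebraic blocks by Propositions \ref{cyc} and \ref{nine}, so Proposition \ref{six} excludes them. Proposition \ref{excl} excludes $C_2^3$.

Suppose that $G$ contains $A\cong C_5\times C_5$, written additively, and let $H<A$ have order $5$. Every coset of $H$ in $A$ contains an element $t$ such that $\beta(t)$ is a flex of the cubics of all the blocks
$$(\alpha(x+H),\ \beta(t+H),\ \gamma(-x-t+H)),\qquad x\in A.$$
The corresponding homologies with center $\beta(t)$ all send $\beta(t+h)$ to $\beta(t-h)$ for $h\in H$, so they coincide. This single homology interchanges $\alpha(x)$ and $\gamma(-x-t)$ for all $x\in A$. For $g\in A$, it therefore takes the lines $\alpha(x)\gamma(-x-t-g)$ through $\beta(t+g)$ to the lines $\gamma(-x-t)\alpha(x+g)$ through $\beta(t-g)$. Hence $\beta(t-g),\beta(t),\beta(t+g)$ are collinear for every $g\in A$.

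Apply this to two such elements $t$ and $t+g$ from different cosets. The four points $\beta(t-g)$, $\beta(t)$, $\beta(t+g)$, $\beta(t+2g)$ are then collinear. But they belong to a $\langle g\rangle$-block, whose cubic is irreducible. This is a contradiction.
\end{proof}

\section{Proof of Theorem \ref{main}}

Assume that neither (I) nor (II) holds. By Proposition \ref{cyc}, $G$ is neither cyclic nor $C_2\times C_2$. By Proposition \ref{small}(ii), its abelian subgroups have order at most $6$. Groups of prime square order are abelian, and every group of order $16$ has an abelian subgroup of order $8$. Hence $n$ divides $8\cdot3\cdot5$. Groups of order dividing $15$ are cyclic, so $n$ is even.

By Proposition \ref{dih}, the involutions of $G$ commute. Together with the identity they form an elementary abelian normal subgroup $\Omega$, which has order $2$ or $4$ by Proposition \ref{excl}. An element of order $5$ would centralize $\Omega$ and give an abelian subgroup of order at least $10$. So $n$ divides $24$.

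Suppose that $|\Omega|=4$. No element outside $\Omega$ centralizes it, since that would give an abelian subgroup of order at least $8$. An element of order $3$ would therefore generate $\Alt_4$ with $\Omega$, contrary to Proposition \ref{excl}. A subgroup of order $8$ containing $\Omega$ would be dihedral, and would have involutions that do not commute. So $G=\Omega$, which was excluded.

Thus $G$ has a unique involution, and this involution is central. A Sylow $2$-subgroup $P$ is $C_2$, $C_4$ or the quaternion group of order $8$. Suppose that $3$ divides $n$. An element of order $3$ is then the square of an element of order $6$, so it is central by Proposition \ref{small}(i). Hence $G=P\times C_3$, which is cyclic or contains $C_{12}$. Both are impossible. Therefore $G=P$, and since $G$ is not cyclic, (III) holds. \qed

\end{document}
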